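\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\vt}{\vartheta}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informal}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
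\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Hyperbolic splay states, chaos and universal dynamics\\ in ensembles of active rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identical phase oscillators with sinusoidal coupling are Watanabe-Strogatz integrable and can possess an attracting continuum of periodic orbits. We determine what higher harmonics in the on-site dynamics can make of this continuum near the splay state. For $N\geq4$ repulsively coupled active rotators, cyclic symmetry is the only constraint: every equivariant jet occurs in the averaged equations. This holds for almost all parameters in a region that contains the case of strong repulsion and exhausts the oscillatory regime as $N\to\infty$. Consequently, arbitrarily small on-site perturbations reproduce every flow in dimension $N-3$ up to a small error, and they create chaotic attractors if $N\geq6$. We also prove the conjecture of Ronge, Zaks and Pereira that splay states are generically hyperbolic, for large ensembles with any order parameter coupling that satisfies one explicit nondegeneracy condition.
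\end{abstract}

\section{Introduction}

Many models of synchronization in physics and neuroscience consist of identical phase variables that interact through a mean field \cite{Kuramoto,Sakaguchi,Shinomoto}. A basic class is
\begin{equation}\label{eq:general}
\dot\phi_j=f(Z)\rme^{\rmi\phi_j}+g(Z)+\bar f(Z)\rme^{-\rmi\phi_j}+\epsilon h(\phi_j),\qquad Z=\frac1N\sum_{k}\rme^{\rmi\phi_k},
\end{equation}
with $N$ units, a complex function $f$ and real functions $g$ and $h$. For $\epsilon=0$ all units are moved by a common M\"obius transformation, so that $N-3$ cross-ratios are conserved \cite{WS,MMS}. This is Watanabe-Strogatz (WS) integrability. It is destroyed by higher harmonics in the on-site term $h$, which any realistic phase reduction contains. One would therefore like to know which dynamics replaces the integrable one.

The standard test case is the active rotator model of Shinomoto and Kuramoto \cite{Shinomoto} with a perturbed on-site term,
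\begin{equation}\label{eq:AR}
\dot\phi_j=\omega-\sin\phi_j+\epsilon h(\phi_j)+\frac\kappa N\sum_k\sin(\phi_k-\phi_j),
\end{equation}
for which $f=\frac{\rmi}{2}(1+\kappa\bar Z)$ and $g=\omega$. The units are excitable if $|\omega|<1$. Zaks and Tomov \cite{ZT} found that repulsion $\kappa<-\sqrt{1-\omega^2}$ produces a continuum of periodic orbits at $\epsilon=0$. Splay states and two-cluster states of the perturbed model were studied in \cite{RZ1,RZ2}.

Our starting point is the work of Ronge, Zaks and Pereira \cite{RZP}. They proved that for large $N$ the continuum forms a normally attracting invariant manifold (NAIM) that contains a splay state. They derived an averaged equation $\dot\lambda=\epsilon F_h(\lambda)$ for the cross-ratios and showed that the splay state is always a zero of $F_h$. On the basis of computations for $N=4$ they conjectured that this zero is hyperbolic for generic $h$. In their examples a few isolated periodic orbits survive the perturbation. Which vector fields can occur as $F_h$ was left open. One might expect very few, since $h$ is a single function of one variable, whereas $F_h$ has $N-3$ components and $N-3$ arguments. We show that the opposite is true.

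Related work includes perturbation theory around WS-integrable systems \cite{VRP} and the Floquet spectra of splay states in Josephson arrays \cite{SM} and pulse-coupled networks \cite{CPT}. Golomb, Hansel, Shraiman and Sompolinsky \cite{GHSS} studied identical oscillators under a global drive. They observed both the marginal states of the first-harmonic case and, in a narrow parameter range, a nonperiodic attractor. Chaos in symmetric phase networks with higher harmonics in the \emph{coupling} was found numerically by Bick et al.\ \cite{Bick}. Chaos has been proved for diffusively coupled multidimensional units with a suitably designed coupling \cite{NPQT}. In \eqref{eq:AR} the coupling is fixed and sinusoidal, and we know of no earlier proof of chaos for this model.

Some of our tools come from other areas. The passage from jets to flows by rescaling is familiar from the realization theory for parabolic equations \cite{Polacik,DP}. Monodromy in complex time goes back, as a tool against integrability, to Ziglin \cite{Ziglin}. Obtaining flows as limits of iterated holonomies is a known device in the theory of holomorphic foliations \cite{IY}.

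\section{Informal statements of main results}

Our first result, theorem~\ref{thm:hyperbolic}, concerns the conjecture in the general setting of \cite{RZP}.

\begin{informal}[Informal statement on splay states]
Let $f$ and $g$ satisfy the hypotheses of \cite{RZP} and the nondegeneracy condition \eqref{eq:ND}, which always holds for active rotators. Let $N$ be large. For all $h$ outside finitely many hyperplanes, the splay state of \eqref{eq:general} is hyperbolic for all small $\epsilon\neq0$.
\end{informal}

The central result is theorem~\ref{thm:jets}. It holds for every $N\geq4$ on an open parameter set $\cP_N$. This set contains every $(\omega,\kappa)$ with $\omega>0$ and sufficiently strong repulsion. It also contains any given pair with $0<\omega<1$ and $\kappa<-\sqrt{1-\omega^2}$ once $N$ is large.

\begin{informal}[Informal statement on the averaged dynamics]
For almost all $(\omega,\kappa)\in\cP_N$, every polynomial vector field that commutes with the cyclic permutation of the units is a Taylor polynomial of $F_h$ at the splay state, for some trigonometric polynomial $h$.
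\end{informal}

The dynamical consequences are theorem~\ref{thm:universal} and its corollaries.

\begin{informal}[Informal statement on the perturbed ensemble]
Let $(\omega,\kappa)\in\cP_N$. Every flow on a ball of dimension $N-3$ is reproduced, up to a prescribed error, by the slow motion on the NAIM after an arbitrarily small change of the on-site term. In particular, there can be any finite number of stable periodic orbits and, for $N\geq6$, a chaotic attractor.
\end{informal}

\paragraph{Strategy:} Theorem~\ref{thm:hyperbolic} follows from a linear response calculation with exponentially small errors. Theorem~\ref{thm:jets} takes four steps.

\textbf{Step 1:} We continue the splay state analytically in $(\omega,\kappa)$ to the regime of fast rotation and weak coupling. It then suffices to treat that regime.

\textbf{Step 2:} If some jet is missed, a nonzero linear functional annihilates the kernel of the integral operator $h\mapsto F_h$. We continue this relation to complex time, where the order parameter has one pole for each unit.

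\textbf{Step 3:} Going around the pole of unit $k$ about $1/|\kappa|$ times applies, in the limit $\kappa\to0$, the parabolic M\"obius flow that fixes this unit. The relation survives arbitrary compositions of these flows.

\textbf{Step 4:} Long-time limits of four such flows multiply the relation by a squared cross-ratio. Squared cross-ratios are coordinates, so the functional must vanish.

\section{Preliminaries}

\subsection{Watanabe-Strogatz variables}

Let $N\geq4$ and label the units by $j\in\Z_N=\{0,\dots,N-1\}$. The M\"obius group consists of the maps
\[
M_{\beta,\psi}(z)=\frac{\beta+\rme^{\rmi\psi}z}{1+\bar\beta\rme^{\rmi\psi}z},\qquad|\beta|<1,\quad\psi\in\R/2\pi\Z .
\]
We also regard them as maps of the angle, write $M'$ for the derivative with respect to the angle, and let them act on configurations componentwise. On configurations in strict cyclic order the action is free, its orbits are the level sets of $N-3$ cross-ratios, and the group parameters together with the cross-ratios form a coordinate system \cite{MMS,RZP}.

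We use a chart for the cross-ratios that respects the cyclic permutation $(\sigma\vt)_j=\vt_{j+1}$. Put $\theta^*_j=2\pi j/N$ and $\one=(1,\dots,1)$. The tangent space to the orbit of $\theta^*$ is spanned by $\one$, $\cos\theta^*$ and $\sin\theta^*$. Let $E\subset\R^N$ be its orthogonal complement, so that $\dim E=N-3$. The points $\theta^*+\lambda$, with $\lambda$ in a small ball of $E$, represent the nearby orbits. On the union $\cU$ of these orbits we obtain an analytic submersion $\Lambda:\cU\to E$ with
\[
\Lambda(\theta^*+\lambda)=\lambda,\qquad\Lambda(M\vt)=\Lambda(\vt),\qquad\Lambda(\sigma\vt)=\sigma\Lambda(\vt).
\]
Differentiation gives
\begin{equation}\label{eq:Lambda}
\partial_j\Lambda(M\vt)=\frac{\partial_j\Lambda(\vt)}{M'(\vt_j)},\qquad
\partial_j\Lambda(\sigma\vt)=\sigma\,\partial_{j+1}\Lambda(\vt),\qquad\sum_j\partial_j\Lambda=0 .
\end{equation}
We write $e_j(\lambda)=\partial_j\Lambda(\theta^*+\lambda)$. These vectors span $E$, and $e_j(0)$ is the orthogonal projection of the $j$th unit vector onto $E$.

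Let $\alpha$, with $|\alpha|<1$, be a fixed point of the closed equation
\begin{equation}\label{eq:closed}
\dot\alpha=\rmi\big(f(\alpha)\alpha^2+g(\alpha)\alpha+\bar f(\alpha)\big).
\end{equation}
We move $\alpha$ to the origin by setting
\[
\rme^{\rmi\phi_j}=M_{\alpha,0}(\zeta_j),\qquad\zeta_j=\rme^{\rmi\vt_j},\qquad
w=\frac{Z-\alpha}{1-|\alpha|^2}=\frac1N\sum_k\frac{\zeta_k}{1+\ab\zeta_k}.
\]
This leaves $\Lambda$ unchanged. For $\epsilon=0$, system \eqref{eq:general} becomes
\[
\dot\vt_j=\sum_{p=-1}^1V_p(w)\rme^{\rmi p\vt_j},\qquad V_{-p}=\bar V_p,\qquad V_{\pm1}(0)=0,\qquad V_0(0)=:\Omega .
\]
The perturbation $h(\phi)\partial_\phi$ becomes a vector field $\tilde h(\vt)\partial_\vt$. With $\zeta_j=M_{\beta,\psi}(\rme^{\rmi\theta_j})$ and $\theta=\theta^*+\lambda$, the WS equations \cite{MMS} can be written as
\begin{equation}\label{eq:WS}
\dot\lambda=0,\qquad\dot\psi=V_0+2\Re(V_1\beta),\qquad
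\frac{\mathrm d\beta}{\mathrm d\psi}=\rmi\beta+\frac{\rmi V_{-1}(1-|\beta|^2)}{\dot\psi},
\end{equation}
wherever $\dot\psi\neq0$. Expanding a geometric series yields
\begin{equation}\label{eq:w}
w=\frac{\beta}{1+\ab\beta}+\frac{1-|\beta|^2}{(1+\ab\beta)^2}\sum_{l\geq1}q^{l-1}\rme^{\rmi l\psi}\,\frac1N\sum_j\rme^{\rmi l\theta_j},\qquad q=-\frac{\ab+\bar\beta}{1+\ab\beta},
\end{equation}
where $|q|\leq|\alpha|+|\beta|$. On the level set $\lambda=0$ only multiples $l$ of $N$ contribute, and $\sigma$ acts as $\psi\mapsto\psi+2\pi/N$.

\subsection{The averaged vector field}

\begin{definition}
A \emph{splay orbit} is a $\sigma$-invariant periodic orbit $\cC_0$ of \eqref{eq:WS}, of the form $\beta=\beta(\psi)$, that lies in the level set $\lambda=0$ and is exponentially stable within it.
\end{definition}

A splay orbit continues uniquely to periodic orbits $\cC_\lambda$ on the nearby level sets, with periods $T(\lambda)$. By uniqueness $\sigma\cC_\lambda=\cC_{\sigma\lambda}$. Integrating along $\cC_\lambda$, we define
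\[
G_h^j(\lambda)=\int_0^{T(\lambda)}\partial_j\Lambda(\vt(t))\,\tilde h(\vt_j(t))\dd t,\qquad
G_h=\sum_jG_h^j,\qquad F_h=\frac{G_h}{T}.
\]
Then $F_h$ is the averaged vector field of \cite{RZP}, written in our chart. It is linear in $h$. It vanishes for $h\in\operatorname{span}\{1,\cos,\sin\}$, because these functions generate M\"obius maps. By \eqref{eq:Lambda} we have $G_h^{j+1}=\sigma^{-1}\circ G_h^j\circ\sigma$, and hence
\begin{equation}\label{eq:sym}
G_h=N\,\cS G_h^0,\qquad\text{where}\qquad\cS P=\frac1N\sum_j\sigma^{-j}\circ P\circ\sigma^j .
\end{equation}
So $G_h$ and $F_h$ are equivariant, that is, they commute with $\sigma$. Since $\sigma$ fixes no nonzero vector of $E$, both vanish at $0$.

The eigenvalues of $\sigma$ on $E\otimes\mathbb C$ are simple, with eigenvectors $\rme^{-\rmi n\theta^*}$ for $2\leq n\leq N-2$. These are therefore eigenvectors of $\DD G_h(0)$. We denote the eigenvalues by $\mu_n(h)$. They are continuous linear functionals of $h\in C^\infty$, and $\mu_{N-n}=\bar\mu_n$.

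\subsection{Normally attracting invariant manifolds}

We use the persistence of NAIMs and of their stable foliations \cite{Fenichel,HPS} in the following form. See \cite{JK} for an account adapted to manifolds of fixed points.

\begin{theorem}\label{thm:Fenichel}
Let $\Pi_\epsilon$ be a smooth family of local diffeomorphisms of $\R^d\times\R^n$. Suppose that $\Pi_0$ has a smooth graph of fixed points over a neighborhood of a closed ball $W\subset\R^d$, and that at each of them $n$ multipliers lie inside the unit circle. Let $r\in\mathbb N$. For small $|\epsilon|$ there are $C^r$ coordinates $(\lambda,\xi)$ near the graph, depending $C^r$ on $\epsilon$, in which
\begin{equation}\label{eq:normalform}
\Pi_\epsilon(\lambda,\xi)=\big(p_\epsilon(\lambda),\,q_\epsilon(\lambda,\xi)\big),\qquad|q_\epsilon(\lambda,\xi)|\leq c\,|\xi|,\quad c<1,\qquad\lambda\in W .
\end{equation}
On the locally invariant manifold $\xi=0$, the coordinate $\lambda$ is the original coordinate in $\R^d$.
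\end{theorem}

We apply this, with $r+2$ in place of $r$, to the return map of \eqref{eq:general} to the section $\psi=0$ near a splay orbit. Here $W\subset E$ is a small ball about $0$ that does not depend on $h$. During one return, $\Lambda$ changes by $\epsilon\int\sum_j\partial_j\Lambda\,\tilde h(\vt_j)\dd t$. On $\xi=0$ this integral is taken along a solution that is $\cO(\epsilon)$-close to $\cC_\lambda$. Taylor's formula in $\epsilon$ gives
\begin{equation}\label{eq:return}
p_\epsilon(\lambda)=\lambda+\epsilon\,G_h(\lambda)+\cO(\epsilon^2)\qquad\text{in }C^r(W).
\end{equation}
In particular, suppose that $\Re\mu_n(h)\neq0$ for all $n$. Then for small $\epsilon\neq0$ there is a locally unique periodic orbit near $\cC_0$, and it is hyperbolic. By uniqueness it is $\sigma$-invariant, so it is a splay state.

\section{Generic hyperbolicity of splay states}

\begin{theorem}\label{thm:hyperbolic}
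Let $f$ and $g$ be smooth. Let $\alpha$ be a fixed point of \eqref{eq:closed} with $f(\alpha)\neq0$ whose eigenvalues have negative real part. Assume that
\begin{equation}\label{eq:ND}
\partial_Zf(\alpha)\,z^2+\partial_Zg(\alpha)\,z+\partial_Z\bar f(\alpha)\quad\text{is not a constant multiple of}\quad(1-\ab z)^2 ,
\end{equation}
where $\partial_Z$ is the Wirtinger derivative. Then for all sufficiently large $N$ there is a splay orbit near $\beta=0$, and none of the functionals $\Re\mu_n$ is zero.

Consequently, if $h$ lies outside at most $\lfloor N/2\rfloor-1$ closed hyperplanes, the splay state of \eqref{eq:general} is hyperbolic for all small $\epsilon\neq0$. These $h$ are open and dense among the smooth functions with vanishing zeroth and first harmonics.
\end{theorem}

The existence of the orbit is due to \cite{RZP}. We repeat the short argument because we need the estimate that it gives. For active rotators the polynomial in \eqref{eq:ND} is the constant $-\rmi\kappa/2$ and $\alpha\neq0$, so the condition holds.

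\begin{proof}
\textbf{Step 1:} We have $\alpha\neq0$, since otherwise \eqref{eq:closed} gives $f(\alpha)=0$. We also have $\Omega\neq0$, since otherwise the unperturbed velocity field vanishes identically at $Z=\alpha$. Put $A_p=\partial_wV_p(0)$ and $B_p=\partial_{\bar w}V_p(0)$. In the coordinate $\beta$, the linearization of \eqref{eq:closed} is
\[
\dot\beta=\rmi\Omega\beta+\rmi\big(A_{-1}\beta+B_{-1}\bar\beta\big).
\]
Its trace $-2\Im A_{-1}$ is negative, so $A_{-1}\neq0$. The field $\partial_\zeta$ is a multiple of $(1-\ab z)^2\partial_z$, so \eqref{eq:ND} says that $(A_0,A_1)\neq(0,0)$.

Fix $\rho$ with $|\alpha|<\rho<|\alpha|^{1/2}$. All $\cO$-constants in this proof are independent of $N$ and $n$. For $\lambda=0$ and $\beta$ in a fixed small disk, the series in \eqref{eq:w} is $\cO(\rho^N)$ in $C^1$. Hence \eqref{eq:WS} has, for large $N$, a unique periodic orbit near $\beta=0$. It is exponentially stable, and $\beta(\psi)=\cO(\rho^N)$. By uniqueness it is a splay orbit.

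\textbf{Step 2:} Let $2\leq n\leq N/2$. Denote by $\delta$ the complexified derivative with respect to $\lambda$ at $0$ in the direction $y=\rme^{-\rmi n\theta^*}$, taken at fixed $\psi$. Put $b_l=\rmi l(-\ab)^{l-1}$. The derivative of $N^{-1}\sum_j\rme^{\pm\rmi l\theta_j}$ equals $\pm\rmi l$ if $l\equiv\pm n$ modulo $N$, and it vanishes otherwise. Along the periodic orbits, \eqref{eq:w} therefore gives
\[
\delta w=\delta\beta+b_n\rme^{\rmi n\psi},\qquad
\delta\bar w=\delta\bar\beta+\bar b_{N-n}\rme^{-\rmi(N-n)\psi},
\]
up to errors $\cO(\rho^N)$ in the coefficients and in the forcing terms. Up to errors of the same kind, the variational equation of \eqref{eq:WS} is the constant coefficient system
\[
\frac{\mathrm d\,\delta\beta}{\mathrm d\psi}=\rmi\,\delta\beta+\frac{\rmi}{\Omega}\delta V_{-1},\qquad
\frac{\mathrm d\,\delta\bar\beta}{\mathrm d\psi}=-\rmi\,\delta\bar\beta-\frac{\rmi}{\Omega}\delta V_{1},\qquad
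\delta V_p=A_p\,\delta w+B_p\,\delta\bar w .
\]
This system is hyperbolic and the $b_l$ are bounded. So its periodic solution approximates the true variation up to $\cO(\rho^N)$.

For $l\geq2$, the periodic response to a forcing $b_l\rme^{\rmi l\psi}$ in $\delta w$ is
\[
\delta V_p=v_p^l\rme^{\rmi l\psi},\qquad
\delta\beta=\frac{v_{-1}^l\rme^{\rmi l\psi}}{(l-1)\Omega},\qquad
\delta\bar\beta=-\frac{v_1^l\rme^{\rmi l\psi}}{(l+1)\Omega},\qquad
\delta\dot\psi=v_0^l\rme^{\rmi l\psi},
\]
where $v^l$ is the unique solution of
\begin{equation}\label{eq:response}
v_p^l=A_p\left(b_l+\frac{v_{-1}^l}{(l-1)\Omega}\right)-B_p\frac{v_1^l}{(l+1)\Omega},\qquad p=-1,0,1 .
\end{equation}
The response to the forcing in $\delta\bar w$ is the complex conjugate of this, with $l=N-n$.

\textbf{Step 3:} By \eqref{eq:Lambda},
\[
G_h(\lambda)=\pm\sum_je_j(\lambda)\,I(\theta_j^*+\lambda_j;\lambda),\qquad
I(\theta;\lambda)=\int_0^{2\pi}\big(M_{\beta(\psi),0}^*\tilde h\big)(\theta+\psi)\,\frac{\mathrm d\psi}{\dot\psi}.
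\]
Here $\pm$ is the sign of $\Omega$, the integral is taken along $\cC_\lambda$, and $M^*\tilde h=(\tilde h\circ M)/M'$. By symmetry $I(\theta_j^*;0)$ does not depend on $j$, and $\sum_je_j=0$. Hence $\pm\DD G_h(0)y$ is the projection onto $E$ of the vector with entries
\[
\partial_\theta I(\theta_j^*;0)\,y_j+\delta I(\theta_j^*).
\]
Take $\tilde h=\cos(\nu\vt+\tau)$ with $1\leq\nu\leq N$, and denote its Fourier coefficients by $h_k$. Since $\beta=\cO(\rho^N)$ and $\dot\psi=\Omega+\cO(\rho^N)$, we have $\partial_\theta I=\cO(N^2\rho^N)$. The variation of $M_{\beta,0}$ at $\beta=0$ is the vector field $\chi(\vt)=-\rmi\,\delta\beta\,\rme^{-\rmi\vt}+\rmi\,\delta\bar\beta\,\rme^{\rmi\vt}$. Therefore
\[
\delta I(\theta)=\frac1\Omega\int_0^{2\pi}\Big(\chi\tilde h'-\chi'\tilde h-\frac{\delta\dot\psi}{\Omega}\tilde h\Big)\Big|_{\vt=\theta+\psi}\dd\psi+\cO(N^2\rho^N).
\]
We insert the responses from step 2 and use $\rme^{\rmi(N-n)\theta_j^*}=y_j$. The result is
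\begin{equation}\label{eq:mu}
\mu_n(h)=\mp\frac{2\pi}{\Omega^2}\Big(L_n+\overline{L_{N-n}}\Big)+\cO(N^2\rho^N),\qquad
L_l=\sum_{p=-1}^1\frac{l+2p}{l+p}\,v_p^l\,h_{-l-p}.
\end{equation}

\textbf{Step 4:} By \eqref{eq:response}, $v_p^l=b_l\big(A_p+\cO(1/l)\big)$. So there is an $n_1\geq3$ such that $|v_{-1}^l|\geq|A_{-1}b_l|/2$ for $l\geq n_1$.

For $n_1\leq n\leq N/2$ take $\nu=n-1$ and choose $\tau$ such that $L_n>0$. Then $L_n$ is at least a constant times $|\alpha|^{N/2}$. Moreover $L_{N-n}=0$ if $n<N/2$, and $L_{N-n}=L_n$ if $n=N/2$. Since $\rho<|\alpha|^{1/2}$, formula \eqref{eq:mu} gives $\Re\mu_n(h)\neq0$ for large $N$, uniformly in $n$.

For each of the finitely many $n<n_1$ we claim that $(n+2p)v_p^n\neq0$ for some $p$. If $n\geq3$, this holds because $v^n=0$ would give $A_{-1}b_n=0$ in \eqref{eq:response}. If $n=2$ and $v_0^2=v_1^2=0$, then \eqref{eq:response} reads $v_p^2=A_p(b_2+v_{-1}^2/\Omega)$. Since $(A_0,A_1)\neq(0,0)$, the bracket vanishes. Then $v_{-1}^2=0$ and $b_2=0$, a contradiction. Now take $\nu=n+p$ and choose $\tau$ such that $L_n>0$. This number does not depend on $N$, and $L_{N-n}=0$ for large $N$. So again $\Re\mu_n(h)\neq0$.

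Finally, $\mu_{N-n}=\bar\mu_n$, and all $\mu_n$ vanish on the zeroth and first harmonics. The remaining assertions follow from \eqref{eq:return}.
\end{proof}

\section{Realization of jets for active rotators}

We now turn to \eqref{eq:AR}. The reflection $\phi\mapsto-\phi$ reverses the sign of $\omega$, so we work in
\[
\cP=\{(\omega,\kappa)\;;\ \omega>0,\ \kappa<0,\ \omega^2+\kappa^2>1\}.
\]
This set contains the whole excitable regime $0<\omega<1$, $\kappa<-\sqrt{1-\omega^2}$.

\subsection{The branch of splay orbits}

The function $y\mapsto\kappa^2y+4\omega^2y/(1+y)^2$ has positive derivative on $[0,1)$ and increases there from $0$ to $\omega^2+\kappa^2$. Let $y\in(0,1)$ be the point where it equals $1$. As in \cite{RZP}, substitution shows that \eqref{eq:closed} has the fixed point
\[
\alpha=-\kappa y+\frac{2\rmi\omega y}{1+y},\qquad\text{with}\qquad
|\alpha|^2=y\leq\frac1{\omega^2+\kappa^2},\qquad\Omega=\omega\,\frac{1-y}{1+y}>0 .
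\]
These quantities are analytic in $(\omega,\kappa)$, also across $\kappa=0$ if $\omega>1$. Note that $\alpha\neq0$ and $|\kappa\alpha|\leq1$. In the variables $\vt_j$ the unperturbed model reads
\begin{equation}\label{eq:U}
\dot\vt_j=\Omega+\kappa U_j(\vt),\qquad
U_j=\frac{w\,(1+\ab\zeta_j)^2-\bar w\,(\alpha+\zeta_j)^2}{2\rmi\zeta_j},\qquad
\bar w=\frac1N\sum_k\frac1{\alpha+\zeta_k}.
\end{equation}
In particular,
\begin{equation}\label{eq:V}
\rmi V_{-1}=\frac\kappa2\,(w-\alpha^2\bar w),\qquad V_0=\Omega+2\kappa\Im(\ab w).
\end{equation}

\begin{lemma}\label{lm:branch}
For each $N\geq4$ there is a connected open set $\cP_N\subset\cP$, and a splay orbit $\cC_0$ depending analytically on $(\omega,\kappa)\in\cP_N$, with the following properties.
\begin{enumerate}
\item Every compact subset of $\cP$ lies in $\cP_N$ for all sufficiently large $N$.
\item For every $\omega_0>0$ there is an $R$, independent of $N$, such that $\cP_N$ contains all $(\omega,\kappa)\in\cP$ with $\omega\geq\omega_0$ and $\omega^2+\kappa^2\geq R$.
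\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1:} Call $(\omega,\kappa)$ \emph{good} if there is a radius $\varrho\in(0,1)$ such that, for $\lambda=0$, $|\beta|\leq\varrho$ and all $\psi$:
\begin{itemize}
\item $\dot\psi>0$;
\item the field $\mathrm d\beta/\mathrm d\psi$ points strictly inwards on $|\beta|=\varrho$;
\item the symmetric part of its Jacobian with respect to $\beta$ is negative definite.
\end{itemize}
This is an open condition. Under it the return map contracts the disk into itself. So there is exactly one periodic orbit in the disk, and it is a splay orbit. It does not depend on $\varrho$, because the disks are nested. It is analytic in the parameters by the implicit function theorem.

\textbf{Step 2:} Let $0<c\leq1/2$. We claim that there is a $\delta=\delta(c)\in(0,c/2)$ such that $(\omega,\kappa)$ is good, with $\varrho=\delta|\alpha|$, whenever
\begin{equation}\label{eq:good}
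\Omega\geq c,\qquad|\alpha|\leq1-c,\qquad N\big((1+\delta)|\alpha|\big)^{N-2}\leq\delta^2 .
\end{equation}
In this step the $\cO$-constants depend only on $c$. On the disk, $|q|\leq(1+\delta)|\alpha|\leq1-c/2$. So \eqref{eq:w} and \eqref{eq:good} give $w-\beta=\cO(\delta\varrho)$ and $\DD_\beta(w-\beta)=\cO(\delta)$. From \eqref{eq:V}, $|\beta|\leq|\alpha|$ and $|\kappa\alpha|\leq1$, we get $\dot\psi=\Omega+\cO(\varrho)$ and $\DD_\beta\dot\psi=\cO(1)$. Thus, for small $\delta$, we have $\dot\psi>0$ and
\[
\frac{\mathrm d\beta}{\mathrm d\psi}=\rmi\beta+\frac{\kappa}{2\Omega}\big(\beta-\alpha^2\bar\beta+\eta\big),\qquad
\eta=\cO(\delta\varrho),\qquad\DD_\beta\eta=\cO(\delta).
\]
The claim follows, because $\kappa<0$ and $\Re[\bar v(v-\alpha^2\bar v)]\geq c|v|^2$ for all $v\in\mathbb C$.

\textbf{Step 3:} Given $\omega_0$, put $c=\min(\omega_0/2,1/2)$ and $R=16/\delta^2$. On the region in assertion 2 we have $|\alpha|\leq R^{-1/2}\leq1/4$, $\Omega\geq c$ and $N(2|\alpha|)^{N-2}\leq16|\alpha|^2\leq\delta^2$. So \eqref{eq:good} holds there. These regions are connected, and any two of them meet. Let $\cP_N$ be the component of the good set that contains them.

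Any compact subset of $\cP$ lies in a compact connected subset of $\cP$ that meets one of these regions. On that set \eqref{eq:good} holds with a fixed $c$ for all large $N$. This proves assertion 1.
\end{proof}

\subsection{The realization theorem}

Let $\cH$ be the space of real trigonometric polynomials without zeroth and first harmonics. Let $\cJ_m$ be the space of polynomial maps $E\to E$ of degree at most $m$, and let $\cJ_m^\sigma=\cS\cJ_m$ be the subspace of equivariant ones. We write $j^mP$ for the Taylor polynomial of $P$ of degree $m$ at $0$. For a linear functional $D$ on $\cJ_m$ we abbreviate $D[P]=D(j^mP)$.

\begin{theorem}\label{thm:jets}
For every $N\geq4$ and $m\geq1$ there is a real-analytic function $\Delta_m\not\equiv0$ on $\cP_N$ such that the maps
\[
\cH\to\cJ_m^\sigma,\qquad h\mapsto j^mF_h\quad\text{and}\quad h\mapsto j^mG_h,
\]
are surjective wherever $\Delta_m(\omega,\kappa)\neq0$. In particular, they are surjective for all $m$ outside the set $\cE_N=\bigcup_m\{\Delta_m=0\}$, which is meagre and has Lebesgue measure zero.
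\end{theorem}

Multiplication by the positive $\sigma$-invariant function $T$ induces an automorphism of $\cJ_m^\sigma$, so it suffices to treat $G_h$. We prepare the proof with three lemmas.

\subsection{Weak coupling}

Let $R$ be the constant of lemma~\ref{lm:branch} for $\omega_0=1$, and fix $\omega\geq\sqrt R>1$. Then $(\omega,\kappa)\in\cP_N$ for all $\kappa<0$. The radius $\varrho=\delta|\alpha|$ stays bounded away from zero as $\kappa\to0$.

\begin{lemma}\label{lm:weak}
For small $\kappa<0$ and small $\lambda$, the phase $\vt_0$ increases strictly along $\cC_\lambda$, by $2\pi$ per period. The point $u(\lambda,\kappa)\in\cC_\lambda$ at which $\vt_0=0$ extends analytically to a neighborhood of $(\lambda,\kappa)=(0,0)$, with $u(0,0)=\theta^*$ and $\Lambda(u(\lambda,\kappa))=\lambda$.
\end{lemma}

\begin{proof}
Put $\beta=\rme^{\rmi\psi}\gamma$, so that $\zeta_j=\rme^{\rmi\psi}M_{\gamma,0}(\rme^{\rmi\theta_j})$. By \eqref{eq:WS} and \eqref{eq:V},
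\[
\frac{\mathrm d\gamma}{\mathrm d\psi}=\frac{\kappa}{2\dot\psi}\,\rme^{-\rmi\psi}(w-\alpha^2\bar w)(1-|\gamma|^2),\qquad\dot\psi=\Omega+\cO(\kappa).
\]
We have $w=\sum_{l\geq1}(-\ab)^{l-1}N^{-1}\sum_j\zeta_j^l$. At fixed $\gamma$, the $\psi$-average of $\rme^{-\rmi\psi}\bar w$ is therefore $0$, and that of $\rme^{-\rmi\psi}w$ is $Q(\gamma,\lambda)=N^{-1}\sum_jM_{\gamma,0}(\rme^{\rmi\theta_j})$. The return map is analytic and has the form
\[
\gamma\mapsto\gamma+\frac{\pi\kappa}{\Omega}\Big((1-|\gamma|^2)\,Q(\gamma,\lambda)+\cO(\kappa)\Big).
\]
Since $Q(\gamma,0)=\gamma+\cO(|\gamma|^2)$, the bracket has a zero $\gamma(\lambda,\kappa)$ that is analytic near $(0,0)$, with $\gamma(0,0)=0$. For $\lambda=0$ and small $\kappa<0$ the corresponding orbit lies in the disk $|\beta|\leq\varrho$, so it is $\cC_0$. Hence the family is $\cC_\lambda$. The assertions now follow from $\dot\vt_0=\Omega+\cO(\kappa)$ and the implicit function theorem.
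\end{proof}

We can therefore use $x=\vt_0$ as the independent variable and obtain
\begin{equation}\label{eq:kernel}
G_h^0(\lambda)=\int_0^{2\pi}\tilde h(x)\,K_\kappa(\lambda,x)\dd x,\qquad
K_\kappa(\lambda,x)=\frac{\partial_0\Lambda(\vt)}{\Omega+\kappa U_0(\vt)},
\end{equation}
where $\vt$ is the point of $\cC_\lambda$ with $\vt_0=x$. We write $u_*(\lambda)=u(\lambda,0)$.

\subsection{Monodromy in complex time}

For $k\in\Z_N$ let $\Phi_k^t$ be the flow of the vector field
\[
Y_k=\sum_l\big(1-\cos(\vt_l-\vt_k)\big)\,\partial_l .
\]
Along this flow $\vt_k$ is constant, and all units follow the same first-harmonic field. So for real $t$ the point $\Phi_k^t(\vt)$ is the image of $\vt$ under a M\"obius map, which depends on $\vt_k$ and $t$. In particular $\Phi_k^t$ preserves $\cU$ and $\Lambda$. A \emph{word} is a finite, possibly empty, composition $\Phi=\Phi_{k_s}^{t_s}\circ\dots\circ\Phi_{k_1}^{t_1}$ with real $t_1,\dots,t_s$.

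\begin{lemma}\label{lm:monodromy}
Let $\kappa_i\uparrow0$, and let $D_i\to D$ be linear functionals on $\cJ_m$ such that $D_i[K_{\kappa_i}(\cdot,x)]=0$ for all real $x$. Then
\begin{equation}\label{eq:words}
D\big[\partial_0\Lambda\circ\Phi\circ u_*\big]=0\qquad\text{for every word }\Phi .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1:} Write $\vt=u+x\one$ with $u_0=0$. By \eqref{eq:U},
\begin{equation}\label{eq:complex}
\frac{\mathrm du_l}{\mathrm dx}=\kappa\,\frac{U_l-U_0}{\Omega+\kappa U_0},\qquad u|_{x=0}=u(\lambda,\kappa),
\end{equation}
where the $U_l$ are evaluated at $u+x\one$. The formulas for $w$ and $\bar w$ extend the $U_l$ meromorphically to complex $u$ and $x$. By rotation invariance $\partial_0\Lambda(\vt)=\partial_0\Lambda(u)$, which is holomorphic for $u$ near $\theta^*$.

Choose $x_*$ with $\rme^{\rmi x_*}=-1/\ab$, so that $\Im x_*<0$. For $u$ near $\theta^*$, the poles of $\bar w$ lie in the upper half-plane. Those of $w$ are the distinct points $x_k=x_*-u_k$, modulo $2\pi$. At $x_k$ we have
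\[
\operatorname{Res}w=\frac1{\rmi N\ab},\qquad\zeta_l=-\frac{\rme^{\rmi(u_l-u_k)}}{\ab},\qquad
\frac{(1+\ab\zeta_l)^2}{\zeta_l}=2\ab\big(1-\cos(u_l-u_k)\big),
\]
and therefore
\begin{equation}\label{eq:residue}
\operatorname*{Res}_{x=x_k}U_l=-\frac1N\big(1-\cos(u_l-u_k)\big).
\end{equation}

\textbf{Step 2:} Consider the poles for $\kappa=0$ and $u=\theta^*$. For each $k$ fix a loop $\Gamma_k$ in $\{\Im x\leq0\}$, based at $0$, that avoids all poles, winds once around $x_k$, and has winding number zero around the others. These properties persist for small $|\kappa|$ and for $u$ in a small complex neighborhood $\mathcal N$ of $\theta^*$. Along $\Gamma_k$ the right-hand side of \eqref{eq:complex} is then holomorphic and $\cO(\kappa)$. Integration along $\Gamma_k$ defines a holomorphic map $H_k$ on $\mathcal N$. We identify configurations that differ by a multiple of $\one$. Then \eqref{eq:residue} gives, uniformly on $\mathcal N$,
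\[
H_k(u)=u+|\kappa|\,a\,Y_k(u)+\cO(\kappa^2),\qquad a=\frac{2\pi\rmi}{N\,\Omega|_{\kappa=0}}\neq0 .
\]

Fix $k_1,\dots,k_s$. Let $t_1,\dots,t_s\in[0,t_0]$ and $n_\nu=\lfloor t_\nu/|\kappa|\rfloor$. If $t_0$, $|\kappa|$ and the complex vector $\lambda$ are small, then all iterates that occur in
\[
H_{k_s}^{n_s}\circ\dots\circ H_{k_1}^{n_1}\big(u(\lambda,\kappa)\big)
\]
stay in $\mathcal N$. As $\kappa\to0$, this point tends to $\Phi_{k_s}^{at_s}\circ\dots\circ\Phi_{k_1}^{at_1}(u_*(\lambda))$, by the convergence of Euler's method. The convergence is uniform on a fixed complex neighborhood of $\lambda=0$. By Cauchy's estimates the $m$-jets converge as well.

\textbf{Step 3:} Let $\kappa=\kappa_i$. Follow $\Gamma_{k_1}$ $n_1$ times, then $\Gamma_{k_2}$ $n_2$ times, and so on. By step 2, the function $K_\kappa$ continues holomorphically along this path, jointly in $(\lambda,x)$. Extend $D_i$ complex linearly. The function $x\mapsto D_i[K_{\kappa_i}(\cdot,x)]$ vanishes for real $x$, so its continuation vanishes at the end of the path. There the denominator in \eqref{eq:kernel} tends to $\Omega|_{\kappa=0}$ as $i\to\infty$. Passing to the limit, we obtain
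\[
D\big[\partial_0\Lambda\circ\Phi_{k_s}^{\tau_s}\circ\dots\circ\Phi_{k_1}^{\tau_1}\circ u_*\big]=0
\qquad\text{for }\tau\in a\,[0,t_0]^s .
\]
The left-hand side is holomorphic in $\tau$ near $0\in\mathbb C^s$, so it vanishes near $0$. It is real-analytic on all of $\R^s$, so it vanishes on $\R^s$.
\end{proof}

\subsection{Generating the cross-ratios}

\begin{lemma}\label{lm:algebra}
If a linear functional $D$ on $\cJ_m$ satisfies \eqref{eq:words} and $D\circ\cS=D$, then $D=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Let $\cV$ be the space of smooth maps $P:\cU\to E$ with $D[P\circ\Phi\circ u_*]=0$ for all words $\Phi$. It contains $\partial_0\Lambda$. It is invariant under $P\mapsto P\circ\Phi_k^t$, and it is closed under locally uniform convergence of all derivatives.

We say that $P$ has \emph{type} $(l,\pm)$ if $P(M\vt)=M'(\vt_l)^{\pm1}P(\vt)$ for all M\"obius maps $M$. By \eqref{eq:Lambda}, $\partial_0\Lambda$ has type $(0,-)$. For $l\neq k$ put
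\[
S_{lk}=\sin^2\frac{\vt_l-\vt_k}{2}>0,\qquad\text{so that}\qquad S_{lk}(M\vt)=M'(\vt_l)M'(\vt_k)\,S_{lk}(\vt).
\]

\textbf{Step 2:} Let $l\neq k$ and $C=\cot\frac{\vt_l-\vt_k}{2}$. The flow $\Phi_k^t$ replaces $C$ by $C-t$. The corresponding M\"obius map therefore satisfies
\[
\frac1{M'(\vt_l)}=\frac{1+(C-t)^2}{1+C^2}=S_{lk}\big(1+(C-t)^2\big).
\]
Let $P\in\cV$ and let $t\to\infty$. We obtain two rules:
\begin{itemize}
\item If $P$ has type $(l,-)$, then $t^{-2}P\circ\Phi_k^t\to S_{lk}P$. So $S_{lk}P\in\cV$, and it has type $(k,+)$.
\item If $P$ has type $(l,+)$, then $t^{2}P\circ\Phi_k^t\to P/S_{lk}$. So $P/S_{lk}\in\cV$, and it has type $(k,-)$.
\end{itemize}
For $3\leq k\leq N-1$ we apply these rules along the closed walk $0\to1\to2\to k\to0$. If $P\in\cV$ has type $(0,-)$, we find that
\[
\chi_kP\in\cV,\qquad\chi_k=\frac{S_{01}\,S_{2k}}{S_{12}\,S_{k0}},
\]
and $\chi_kP$ again has type $(0,-)$. By iteration, $\cV$ contains $p(\chi_3,\dots,\chi_{N-1})\,\partial_0\Lambda$ for every polynomial $p$.

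\textbf{Step 3:} Map the circle to the real projective line so that $\vt_0,\vt_1,\vt_2$ go to $\infty,-1,0$. Then $\vt_k$ goes to a positive number whose square is $\chi_k$. So the $\chi_k$ are coordinates on the space of M\"obius orbits, and $\lambda\mapsto(\chi_k(u_*(\lambda)))_k$ is a local diffeomorphism. Polynomials in these coordinates realize every scalar $m$-jet at $\lambda=0$. By \eqref{eq:Lambda}, $\partial_0\Lambda(u_*(\lambda))$ is a positive analytic multiple of $e_0(\lambda)$. Hence $D[\varphi\,e_0]=0$ for every smooth scalar function $\varphi$.

We have $e_{j+1}=\sigma^{-1}\circ e_j\circ\sigma$, and $D\circ\cS=D$ implies $D[\sigma^{-1}\circ P\circ\sigma]=D[P]$. So $D[\varphi\,e_j]=0$ for all $j$ and $\varphi$. Since the $e_j(\lambda)$ span $E$, every smooth map $E\to E$ is near $0$ a sum of such terms. Thus $D=0$.
\end{proof}

\subsection{Proof of theorem \ref{thm:jets}}

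\begin{proof}
We first show that $h\mapsto j^mG_h$ is surjective for the fixed $\omega$ and all small $\kappa<0$. Otherwise there are $\kappa_i\uparrow0$ and functionals $D_i=D_i\circ\cS$ of norm one such that $D_i[G_h]=0$ at $\kappa=\kappa_i$ for all $h\in\cH$. The same then holds for all trigonometric polynomials $h$, since the zeroth and first harmonics give $G_h=0$. By \eqref{eq:sym} and \eqref{eq:kernel},
\[
0=D_i[G_h^0]=\int_0^{2\pi}\tilde h(x)\,D_i[K_{\kappa_i}(\cdot,x)]\dd x .
\]
These $\tilde h$ are dense among the continuous functions, so $D_i[K_{\kappa_i}(\cdot,x)]=0$ for all real $x$. A subsequence of the $D_i$ converges to a functional $D=D\circ\cS$ of norm one. Lemmas~\ref{lm:monodromy} and \ref{lm:algebra} give $D=0$, a contradiction.

So at some point of $\cP_N$ there are $h_1,\dots,h_d\in\cH$ whose jets $j^mG_{h_\nu}$ form a basis of $\cJ_m^\sigma$. Let $\Delta_m(\omega,\kappa)$ be the determinant of these $d$ jets with respect to a fixed basis. It is analytic on the connected set $\cP_N$ by lemma~\ref{lm:branch}, and it is not identically zero. Its zero set is therefore closed, nowhere dense and of measure zero.
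\end{proof}

\section{Application: dynamics of generalized active rotators}

The case $m=1$ already extends theorem~\ref{thm:hyperbolic} to small ensembles.

\begin{corollary}
Let $N\geq4$ and $(\omega,\kappa)\in\cP_N$ with $\Delta_1(\omega,\kappa)\neq0$. For $h$ in an open dense set, the splay state of \eqref{eq:AR} is hyperbolic for all small $\epsilon\neq0$. The eigenvalues $\mu_n(h)$ can be prescribed freely, subject only to $\mu_{N-n}=\bar\mu_n$. In particular, some $h$ makes the splay state exponentially stable for all small $\epsilon>0$.
\end{corollary}

\begin{proof}
By theorem~\ref{thm:jets}, every equivariant linear map occurs as $\DD G_h(0)$. In particular no $\Re\mu_n$ is the zero functional. Now use \eqref{eq:return}.
\end{proof}

Higher jets give arbitrary flows. Recall that $p_\epsilon$ is the return map on the NAIM, and that by \eqref{eq:normalform} it governs all nearby solutions.

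\begin{theorem}\label{thm:universal}
Let $N\geq4$ and $(\omega,\kappa)\in\cP_N\setminus\cE_N$. Let $X$ be a smooth vector field on the closed unit ball $B\subset\R^{N-3}$, and let $r\geq1$ and $\delta>0$. Then there are $h\in\cH$ and an affine embedding $\iota:B\to W$, with image in any prescribed neighborhood of $0$, such that for all sufficiently small $\epsilon>0$
\[
\iota^{-1}\circ p_\epsilon\circ\iota(y)=y+\epsilon\big(X(y)+R_\epsilon(y)\big),\qquad\|R_\epsilon\|_{C^r(B)}<\delta .
\]
The same holds for every smooth function that is sufficiently $C^r$-close to $h$.
\end{theorem}

\begin{proof}
Identify $E$ with $\R^{N-3}$. The powers of $\sigma$ that act nontrivially on $E$ fix proper subspaces. So there is a closed ball $B'=y_0+\eta_0B$ that is disjoint from its images under these powers. Transfer $X$ to $B'$ by the affine map $y\mapsto y_0+\eta_0y$ and extend it to a smooth equivariant vector field on $E$. Approximate this field in $C^r$ on a large ball about $0$ by a polynomial, and apply $\cS$. We obtain $P\in\cJ_m^\sigma$, for some $m$, whose pullback from $B'$ to $B$ is $\delta/4$-close to $X$ in $C^r$.

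By theorem~\ref{thm:jets}, the map $h\mapsto j^mG_h$ has a linear right inverse with values in a finite-dimensional subspace of $\cH$. For $0<\eta\leq1$ let $h_\eta$ be the image under this inverse of the polynomial $\lambda\mapsto\eta P(\lambda/\eta)$. Then $h_\eta=\cO(\eta^{1-m})$. The Taylor remainder of $G_{h_\eta}$ vanishes to order $m+1$ at $0$, and each of its derivatives is $\cO(\eta^{1-m})$. Hence
\[
\eta^{-1}G_{h_\eta}(\eta y)=P(y)+\cO\big(\eta^{-1}\,\eta^{1-m}\,\eta^{m+1}\big)=P(y)+\cO(\eta)\qquad\text{in }C^r(B').
\]
Fix a small $\eta$, and put $h=h_\eta$ and $\iota(y)=\eta(y_0+\eta_0y)$. The pullback of $G_h$ under $\iota$ is then $\delta/2$-close to $X$. It depends continuously on $h\in C^r$. The assertion follows from \eqref{eq:return}.
\end{proof}

\begin{corollary}\label{cor:chaos}
Let $N\geq4$ and $(\omega,\kappa)\in\cP_N\setminus\cE_N$. Each of the following holds for a nonempty open set of functions $h$ that meets $\cH$, and for all sufficiently small $\epsilon>0$.
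\begin{enumerate}
\item Given $k\in\mathbb N$, system \eqref{eq:AR} has at least $k$ exponentially stable periodic orbits near the splay state.
\item If $N\geq6$, system \eqref{eq:AR} has a chaotic attractor near the splay state. Precisely, there is a nonempty open forward invariant set in which every solution has a positive largest Lyapunov exponent. The flow has positive topological entropy.
\end{enumerate}
\end{corollary}

\begin{proof}
For assertion 1, take an $X$ with $k$ hyperbolic sinks, $r=1$ and a small $\delta$. The field $X+R_\epsilon$ has $k$ sinks whose eigenvalues stay bounded and away from the imaginary axis. For small $\epsilon$ they are attracting fixed points of $p_\epsilon$, and by \eqref{eq:normalform} of the full return map.

For assertion 2, let $X$ have a nontrivial uniformly hyperbolic attractor in the interior of $B$. In $\R^3$ one can take the suspension of the Plykin attractor \cite{Plykin} in a solid torus. In higher dimensions one adds contracting directions. There are then a compact neighborhood $Q$ of the attractor, a cone field on $Q$ around the unstable direction, and a time $\tau$ with the following properties. The time-$\tau$ map of $X$ sends $Q$ into its interior, maps the cones strictly into the cones, and expands their vectors by a factor greater than $2$. These properties are $C^1$-open.

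Let $n=\lfloor\tau/\epsilon\rfloor$. By Gronwall's inequality, $\iota^{-1}\circ p_\epsilon^n\circ\iota$ is $\cO(\delta+\epsilon)$-close in $C^1(Q)$ to the time-$\tau$ map. For small $\delta$ and $\epsilon$ it therefore has the same properties. So $\|\DD p_\epsilon^{kn}\|\geq c\,2^k$ on $\iota(Q)$ for all $k$, with some $c>0$. By \eqref{eq:normalform}, the same bound, with another constant, holds for $\DD\Pi_\epsilon^{kn}$ at all points with $\lambda\in\iota(Q)$ and small $\xi$. Return times are bounded. Hence the derivative of the flow grows exponentially along every solution in the open set swept out by the interior of this piece of the section. The growth is uniform on a flow box.

For a $C^\infty$ map $\Psi$ of a compact manifold, Kozlovski's formula \cite{Kozlovski} expresses the topological entropy as $\lim_kk^{-1}\log\int\|(\DD\Psi^k)^\wedge\|\dd\mathrm{vol}$, where $\wedge$ denotes the induced map on the full exterior algebra. For the time-one map of \eqref{eq:AR} on the torus, the uniform growth makes this limit positive.
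\end{proof}

The exceptional set disappears if the perturbation may also contain the lowest harmonics.

\begin{corollary}
Let $(\omega,\kappa)$ be any point of $\cP_N$. Up to a constant rescaling of time, the conclusions of theorem~\ref{thm:universal} and corollary~\ref{cor:chaos} can be achieved, without changing the coupling, by adding an arbitrarily $C^r$-small trigonometric polynomial to $\omega-\sin\phi$.
\end{corollary}

\begin{proof}
Choose $(\omega',\kappa')\in\cP_N\setminus\cE_N$ close to $(\omega,\kappa)$ and put $s=\kappa/\kappa'$. The ensemble with coupling strength $\kappa$ and on-site term $s(\omega'-\sin\phi+\epsilon h(\phi))$ is \eqref{eq:AR} for the parameters $(\omega',\kappa')$, with time rescaled by $s$. Choose first $(\omega',\kappa')$, then $h$, and then $\epsilon$.
\end{proof}

\section{Conclusion and outlook}

The continuum of periodic orbits of the active rotator model can be unfolded in every way that cyclic symmetry allows at the level of jets, by changing a single function of one variable. Generically the splay state survives as a hyperbolic orbit, as conjectured in \cite{RZP}. The number of other surviving orbits has no bound independent of $h$, even for $N=4$. For $N\geq6$ the attractors need not be periodic at all. The dimension $N-3$ in theorem~\ref{thm:universal} is optimal, since it is the number of slow variables.

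Several questions remain open. We do not know whether $\cE_N$ is empty, or whether condition \eqref{eq:ND} can be dropped. The latter is used only for the modes $n=2$ and $n=N-2$. For $N=4$ the NAIM is a surface and carries no chaos. For $N=5$ the averaged flow is planar, so chaos on the NAIM would have to come from effects that averaging does not see. Finally, our perturbations are not explicit, and we give no bound on their degree. It would be interesting to find the smallest number of harmonics that produces chaos, and to extend theorem~\ref{thm:jets} to theta neurons and Josephson junction arrays.

\begin{thebibliography}{99}

\bibitem{Kuramoto} Kuramoto Y 1975 {\it Int. Symp. on Mathematical Problems in Theoretical Physics} ed H Araki (Berlin: Springer) pp 420--422

\bibitem{Sakaguchi} Sakaguchi H and Kuramoto Y 1986 {\it Prog. Theor. Phys.} {\bf 76} 576--581

\bibitem{Shinomoto} Shinomoto S and Kuramoto Y 1986 {\it Prog. Theor. Phys.} {\bf 75} 1105--1110

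\bibitem{WS} Watanabe S and Strogatz S H 1994 {\it Physica D} {\bf 74} 197--253

\bibitem{MMS} Marvel S A, Mirollo R E and Strogatz S H 2009 {\it Chaos} {\bf 19} 043104

\bibitem{ZT} Zaks M A and Tomov P 2016 {\it Phys. Rev. E} {\bf 93} 020201

\bibitem{RZ1} Ronge R and Zaks M A 2021 {\it Phys. Rev. E} {\bf 103} 012206

\bibitem{RZ2} Ronge R and Zaks M A 2021 {\it Eur. Phys. J. Spec. Top.} {\bf 230} 2717--2724

\bibitem{RZP} Ronge R, Zaks M A and Pereira T 2023 Continua and persistence of periodic orbits in ensembles of oscillators, arXiv:2302.06331

\bibitem{VRP} Vlasov V, Rosenblum M and Pikovsky A 2016 {\it J. Phys. A: Math. Theor.} {\bf 49} 31LT02

\bibitem{SM} Strogatz S H and Mirollo R E 1993 {\it Phys. Rev. E} {\bf 47} 220--227

\bibitem{CPT} Calamai M, Politi A and Torcini A 2009 {\it Phys. Rev. E} {\bf 80} 036209

\bibitem{GHSS} Golomb D, Hansel D, Shraiman B and Sompolinsky H 1992 {\it Phys. Rev. A} {\bf 45} 3516--3530

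\bibitem{Bick} Bick C, Timme M, Paulikat D, Rathlev D and Ashwin P 2011 {\it Phys. Rev. Lett.} {\bf 107} 244101

\bibitem{NPQT} Nijholt E, Pereira T, Queiroz F C and Turaev D 2023 {\it Commun. Math. Phys.} {\bf 401} 2715--2756

\bibitem{Polacik} Pol\'a\v{c}ik P 1991 {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 18} 83--102

\bibitem{DP} Dancer E N and Pol\'a\v{c}ik P 1999 {\it Mem. Amer. Math. Soc.} {\bf 140} no 668

\bibitem{Ziglin} Ziglin S L 1982 {\it Funct. Anal. Appl.} {\bf 16} 181--189

\bibitem{IY} Ilyashenko Yu and Yakovenko S 2008 {\it Lectures on Analytic Differential Equations} (Providence: American Mathematical Society)

\bibitem{Fenichel} Fenichel N 1977 {\it Indiana Univ. Math. J.} {\bf 26} 81--93

\bibitem{HPS} Hirsch M W, Pugh C C and Shub M 1977 {\it Invariant Manifolds} ({\it Lecture Notes in Mathematics} vol 583) (Berlin: Springer)

\bibitem{JK} Jelbart S and Kuehn C 2022 Discrete geometric singular perturbation theory, arXiv:2201.06996

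\bibitem{Plykin} Plykin R V 1974 {\it Math. USSR-Sb.} {\bf 23} 233--253

\bibitem{Kozlovski} Kozlovski O S 1998 {\it Ergodic Theory Dynam. Systems} {\bf 18} 405--424

\end{thebibliography}
\end{document}
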